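# The optimal stability constant for the Beckner–Onofri inequality on the CR sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Branson, Fontana and Morpurgo proved that the Beckner–Onofri functional on the CR sphere $S^{2n+1}$ is nonnegative. Chen and Lu recently showed that it is at least $1/2$ times the squared energy distance to the extremals. Let $c_n$ be the optimal constant in this inequality. We prove that
$$c_n=1-(1+o(1))\frac{\log n}{n}\qquad(n\to\infty).$$
We also prove that, for every $n\ge1$, the constant $c_n$ is attained and satisfies $\frac12<c_n<\frac{n+1}{n+2}$.

## 1. Introduction

Let $n\ge1$ and $d=n+1$, and let $\sigma$ be the normalized surface measure on $S^{2n+1}\subset\mathbb C^d$. The conditional intertwinor $\mathcal A'_Q$ acts on holomorphic and antiholomorphic homogeneous polynomials of degree $j$ as multiplication by $j(j+1)\cdots(j+n)$. Throughout, $F$ is a real CR-pluriharmonic function of finite energy
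$$\mathcal E[F]=\frac1{2(n+1)!}\int F\mathcal A_Q'F\,d\sigma .$$
The main theorem of Branson, Fontana and Morpurgo [BFM, Theorem 3.1] states that
$$\mathcal J[F]:=\mathcal E[F]+\int F\,d\sigma-\log\int e^F d\sigma\ \ge 0 .\tag{1.1}$$
Equality holds exactly on $\mathcal M=\{c+\log|J_\tau|\}$, where $c\in\mathbb R$ and $\tau$ is a CR automorphism with Jacobian $|J_\tau|$. Put
$$\operatorname{dist}^2(F)=\inf_{h\in\mathcal M}\mathcal E[F-h],\qquad c_n=\inf_{F\notin\mathcal M}\frac{\mathcal J[F]}{\operatorname{dist}^2(F)} .$$

### Previous results

Frank and Lieb [FL] proved the sharp Sobolev inequalities of which (1.1) is the endpoint. Liu and Zhang [LZ] compared $\mathcal J$ with the deficit in the dual logarithmic Hardy–Littlewood–Sobolev inequality.

In 2026, Chen and Lu [CL] and, independently, Li and Sun [LS] proved that $\mathcal E$ can be replaced by $\frac12\mathcal E$ in (1.1) when $\int\zeta e^Fd\sigma=0$. This is the CR analogue of the Chang–Yang conjecture, which was settled on round spheres in [GM] and [GLWY]. Li and Sun also treated higher holomorphic moments. By conformal centering, Chen and Lu deduced the following strengthening of (1.1) for all $F$ [CL, Theorem 1.3]:
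$$\mathcal J[F]\ge\tfrac12\operatorname{dist}^2(F),\quad\text{with equality only if }F\in\mathcal M.\tag{1.2}$$
To my knowledge, $c_n\ge\frac12$ is the best previously known lower bound.

### New results

**Theorem 1.** *For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for all $n\ge1$ and all $F$,*
$$\mathcal J[F]\ \ge\ \Big(1-\frac{(1+\varepsilon)\log (n+1)+C_\varepsilon}{n+1}\Big)\operatorname{dist}^2(F).$$
*The factor $1+\varepsilon$ cannot be replaced by a number smaller than $1$. More precisely,*
$$\lim_{n\to\infty}\frac{n}{\log n}\,(1-c_n)=1 .$$

**Theorem 2.** *For every $n\ge 1$ the infimum $c_n$ is attained, and*
$$\frac12<c_n<\frac{n+1}{n+2}.$$
*Moreover, with an absolute constant $C$,*
$$0\le \operatorname{dist}^2(F)-\mathcal J[F]\le C(n+1)\log\big(n+1+\operatorname{dist}^2(F)\big).\tag{1.3}$$

Together, the two theorems give $\inf_{n\geq 1} c_n>\frac12$. They do not determine the value of $c_n$ for any fixed $n$.

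In [CL] the constant in (1.2) is described as best. The coefficient $\frac12$ is indeed optimal in the centered inequality. However, the extremal selected by centering need not be the one nearest to $F$, and Theorem 2 shows that $\frac12$ is not optimal in (1.2) for any $n\ge1$. For example, along the two-bubble sequences that saturate the centered inequality, (1.3) gives $\mathcal J/\operatorname{dist}^2\to1$.

For the Sobolev inequality, stability estimates with the optimal order of dependence on the dimension were proved in [DEFFL], and on the Heisenberg group in [CLTW]. The method here is different.

### Method

The difference $\operatorname{dist}^2-\mathcal J$ turns out to be the error in a Laplace, or mean-field, approximation of $\log\int e^F$. An energy increment argument produces a subspace $V$ such that every slice orthogonal to $V$ carries little energy in any single direction (§3). On such slices the approximation has a dimension-free error (§4). The remaining integral over $V$ is controlled by counting degenerate directions (§§5–6).

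The energy increment is in the spirit of the Frieze–Kannan regularity lemma [FK], which was used for mean-field bounds in [JKM]; see also [E]. The recursion in §4 is the one behind the Lebedev–Milin inequality, and the radial energy used there also appears in [CL, LS]. The proof of attainment follows König's scheme [K]: first beat the local constant, then use compactness.

Below, $C$ denotes absolute constants and $C_\varepsilon$ denotes constants depending only on $\varepsilon$. Neither depends on a dimension.

## 2. Holomorphic reformulation

Standard facts about the ball can be found in [Z, Chapters 1, 2 and 6]. Let $B_k$ and $S_k$ be the unit ball and sphere of $\mathbb C^k$, with normalized measures $v_k$ and $\sigma_k$. Write $B_V$ for the unit ball of a complex subspace $V$. Set
$$\ell(z)=-\log(1-|z|^2),\qquad d\lambda_k=e^{(k+1)\ell}dv_k,\qquad R=\sum_i z_i\partial_i .$$
The measure $\lambda_k$ is invariant under automorphisms of $B_k$.

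For a homogeneous polynomial $p=\sum p_\gamma z^\gamma$ of degree $j$, let
$$[p]^2=\sum_\gamma|p_\gamma|^2\frac{\gamma!}{j!}.$$
This is the squared Hilbert–Schmidt norm of the symmetric tensor of $p$. We have
$$\int|p|^2d\sigma_k=\frac{[p]^2}{D_j},\qquad D_j=\binom{j+k-1}{j}.$$

For a holomorphic function with homogeneous expansion $\varphi=\sum\varphi_j$, put
$$\|\varphi\|^2=\sum_{j\ge1} j[\varphi_j]^2 .$$
This Dirichlet seminorm is invariant under composition with automorphisms [Z, §6.4]. Monomials are orthogonal for it, and restriction to a subspace does not increase it.

Let $\mathcal D_k$ be the space of $\varphi$ on $B_k$ with $\varphi(0)=0$ and $\|\varphi\|<\infty$. Its reproducing kernel is $K_a(z)=-\log(1-\langle z,a\rangle)$. In particular,
$$|\varphi(z)|^2\le\|\varphi\|^2\ell(z).\tag{2.1}$$
For $\varphi\in\mathcal D_k$ define
$$\Psi_\varphi=2\operatorname{Re}\varphi-\ell,\qquad M(\varphi)=\max_{B_k}\Psi_\varphi\ge0,\qquad L_k(\varphi)=\log\int_{S_k}e^{2k\operatorname{Re}\varphi}d\sigma_k .$$
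The maximum exists by (2.1). Note that $\|\varphi-K_a\|^2=\|\varphi\|^2-\Psi_\varphi(a)$.

Every $F$ has the form $c+2d\operatorname{Re}\varphi$ with $\varphi\in\mathcal D_d$, and $\mathcal M$ corresponds to the functions $\varphi=K_a$. Since $j(j+1)\cdots(j+n)=n!\,jD_j$ in dimension $d$, we have $\mathcal E[F]=d\|\varphi\|^2$. Therefore
$$\mathcal J[F]=d\|\varphi\|^2-L_d(\varphi),\qquad \operatorname{dist}^2(F)=d\big(\|\varphi\|^2-M(\varphi)\big).\tag{2.2}$$

Let $\tau_a$ be the standard involution of the ball exchanging $0$ and $a$, and put
$$\varphi^a=\varphi\circ\tau_a+K_a-\varphi(a).$$
We have $\ell\circ\tau_a=\ell+\ell(a)-2\operatorname{Re}K_a$ and $K_a\circ\tau_a=\ell(a)-K_a$. The Jacobian of $\tau_a$ on $S_k$ is $\exp\big(k(2\operatorname{Re}K_a-\ell(a))\big)$. Hence
$$\Psi_{\varphi^a}=\Psi_\varphi\circ\tau_a-\Psi_\varphi(a),\quad 
\|\varphi^a\|^2=\|\varphi\|^2-\Psi_\varphi(a),\quad 
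L_k(\varphi^a)=L_k(\varphi)-k\Psi_\varphi(a).\tag{2.3}$$

Call $\varphi$ **normalized** if $\Psi_\varphi\le0$. In that case $0$ is a maximum point of $\Psi_\varphi$, so $\varphi_1=0$. If $a$ maximizes $\Psi_\varphi$, then $\varphi^a$ is normalized, and both quantities in (2.2) are unchanged. For normalized $\varphi$,
$$\operatorname{dist}^2(F)=d\|\varphi\|^2,\qquad \operatorname{dist}^2(F)-\mathcal J[F]=L_d(\varphi).\tag{2.4}$$
Consequently
$$1-c_n=\sup\Big\{\frac{L_d(\varphi)}{d\|\varphi\|^2}:\ 0\ne\varphi\in\mathcal D_d\text{ normalized}\Big\}.\tag{2.5}$$
The inequality in Theorem 1 is thus equivalent to the following statement.

**Proposition 2.1.** *For every $\varepsilon>0$, every $d\ge2$ and every normalized $\varphi\in\mathcal D_d$,*
$$L_d(\varphi)\le\big((1+\varepsilon)\log d+C_\varepsilon\big)\|\varphi\|^2 .$$

If $\varphi$ is normalized and $0<s<1$, then $\varphi(s\,\cdot)$ is normalized and has no larger norm. Applying (1.1) to these dilates shows that $e^{d\varphi}$ lies in the Hardy space $H^2$. Thus $L_d(\varphi(s\,\cdot))\to L_d(\varphi)$ as $s\uparrow1$. We may therefore assume in §§3–7 that the elements of $\mathcal D_k$ under consideration are holomorphic near the closed ball.

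## 3. A regularity lemma

Let $\varphi\in\mathcal D_d$, let $V\subset\mathbb C^d$ be a subspace, and let $a\in B_V$. The **slice** of $\varphi$ over $a$ is
$$\psi_a(b)=\varphi\big(a+\sqrt{1-|a|^2}\,b\big)-\varphi(a),\qquad b\in B_{V^\perp}.$$
It satisfies
$$\Psi_\varphi\big(a+\sqrt{1-|a|^2}\,b\big)=\Psi_\varphi(a)+\Psi_{\psi_a}(b).\tag{3.1}$$
If $1\le k=\dim V<d$, integration by slices gives
$$e^{L_d(\varphi)}=\binom{d-1}{k}\int_{B_V}e^{d\Psi_\varphi(a)}\Big(\int e^{2d\operatorname{Re}\psi_a}d\sigma_{d-k}\Big)d\lambda_k(a).\tag{3.2}$$
For $z'\in V$ and $z''\in V^\perp$ we have
$$\tau_a(z'+z'')=\tau_a(z')-\frac{\sqrt{1-|a|^2}}{1-\langle z',a\rangle}\,z'',\qquad \tau_a(z')\in V.\tag{3.3}$$
In particular, $\psi_a(b)=\varphi^a(-b)$, and $\|\psi_a\|\le\|\varphi\circ\tau_a\|=\|\varphi\|$.

Let $P_V$ denote orthogonal projection onto $V$. Define
$$\Theta_\varphi(V)=\int_0^1\big\|\varphi\circ(P_V+\sqrt y\,P_{V^\perp})\big\|^2dy,$$
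and for $V\subset V'$ put $I_\varphi(V,V')=\Theta_\varphi(V')-\Theta_\varphi(V)$. In orthonormal coordinates adapted to $V$,
$$\Theta_\varphi(V)=\sum_\gamma\frac{\|\varphi_\gamma z^\gamma\|^2}{1+l_V(\gamma)},\tag{3.4}$$
where $l_V(\gamma)$ is the degree of $z^\gamma$ in the variables of $V^\perp$. Thus $0\le\Theta_\varphi\le\|\varphi\|^2$. In coordinates adapted to both $V$ and $V'$, every monomial contributes a nonnegative amount to $I_\varphi(V,V')$.

For $p$ homogeneous of degree $j$ and $0\le i\le j$, let
$$A_v^ip=\frac{(j-i)!}{j!}\,\partial_v^ip .$$
This is the contraction of the tensor of $p$ with $v$ in $i$ slots. Put
$$\Delta(\psi)=\sup_{|v|=1}\sum_{j\ge1}\sum_{i=1}^j[A_v^i\psi_j]^2 .$$
Contraction with a unit vector does not increase the norm, so $\Delta(\psi)\le\|\psi\|^2$.

**Lemma 3.1.** *Let $a\in B_V$ and let $U\subset V^\perp$ be a subspace. Then*
$$I_{\psi_a}(0,U)\le I_{\varphi^a}(V,V\oplus U)=I_\varphi(V,V\oplus U).\tag{3.5}$$
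*For any $\psi$ and any subspace $U$,*
$$\|\psi|_U\|^2\le2I_\psi(0,U),\qquad \Delta(\psi)\le2\sup_{|v|=1}I_\psi(0,\mathbb Cv).\tag{3.6}$$

*Proof.* By (3.3), $\tau_a$ commutes with $P_{V'}+\sqrt yP_{V'^\perp}$ for every subspace $V'$ containing $a$. Hence $\Theta_{\varphi\circ\tau_a}(V')=\Theta_\varphi(V')$. The function $K_a$ involves only monomials in the variables of $V$, and these contribute nothing to $I(V,V\oplus U)$. This proves the equality in (3.5). The inequality follows by discarding all monomials of $\varphi^a$ that involve a variable of $V$.

A monomial of degree $j\ge1$ in the variables of $U$ has weight $1-\frac1{j+1}\ge\frac12$ in $I_\psi(0,U)$. This gives the first part of (3.6).

For the second part take $v=e_1$. The images of distinct monomials under $A_v^i$ are orthogonal, so it suffices to consider one monomial. If $|\gamma|=j$ and $\gamma_1=N$, then $[A^i_vz^\gamma]^2=[z^\gamma]^2\binom Ni/\binom ji$. Moreover,
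$$\sum_{i=1}^N\frac{\binom Ni}{\binom ji}=\binom jN^{-1}\sum_{i=1}^N\binom{j-i}{j-N}=\frac N{j+1-N}.$$
By (3.4), $I_{z^\gamma}(0,\mathbb Cv)=\frac j{j+1}\cdot\frac N{j+1-N}[z^\gamma]^2$. Since $\frac j{j+1}\ge\frac12$, the claim follows. ∎

Call $\psi$ **$\delta$-diffuse** if $I_\psi(0,U)\le\delta$ whenever $\dim U\le2$. Applying (2.1) on complex lines and using (3.6), we see that such a function satisfies
$$|\psi(z)|^2\le2\delta\,\ell(z).\tag{3.7}$$

**Lemma 3.2.** *For every $\varphi$ and every $\delta>0$, there is a subspace $V$ with $1\le\dim V\le1+2\|\varphi\|^2/\delta$ such that all slices $\psi_a$, $a\in B_V$, are $\delta$-diffuse.*

*Proof.* Start with any line $V$. As long as some $U\subset V^\perp$ with $\dim U\le2$ satisfies $I_\varphi(V,V\oplus U)>\delta$, replace $V$ by $V\oplus U$. Since $0\le\Theta_\varphi\le\|\varphi\|^2$, this stops after at most $\|\varphi\|^2/\delta$ steps. Now apply (3.5). ∎

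## 4. Diffuse functions

For functions with no linear term and small $\Delta$, the next lemma improves (1.1) by a factor of the order of the dimension.

**Lemma 4.1.** *There are absolute constants $\delta_0,C_1>0$ with the following property. If $m\ge4$, $0<t\le2m$, $\psi\in\mathcal D_m$ and $\Delta(\psi)\le\delta_0$, then*
$$\log\int e^{2t\operatorname{Re}\psi}d\sigma_m\le C_1\big(m[\psi_1]^2+\|\psi\|^2\big).$$

*Proof.* Write $W=\|\psi\|^2$, $\Delta=\Delta(\psi)$ and $g=e^{t\psi}=\sum g_r$. Here $D_r=\binom{r+m-1}r$, and $\|\cdot\|_2$ is the norm of $L^2(\sigma_m)$. Put
$$x_r=\|g_r\|_2^2,\qquad Z=\sum_r x_r,\qquad Y=\sum_r rx_r .$$

We first claim that for $0\le i\le j$,
$$\frac{D_{r+j}}{D_{r+i}}\,\|\psi_jg_r\|_2^2\le\int[A^i_\zeta\psi_j]^2\,|g_r(\zeta)|^2d\sigma_m(\zeta).\tag{4.1}$$
Using the symmetric tensor of $\psi_j$, write $\psi_j=\sum_Jz_Jp_J$. Here $J$ runs over $\{1,\dots,m\}^{j-i}$, $z_J$ is the corresponding product of coordinates, and $p_J$ is homogeneous of degree $i$, with
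$$\sum_J|p_J(\zeta)|^2=[A_\zeta^i\psi_j]^2 .$$
Symmetrization of tensors is an orthogonal projection, so $[\sum_Jz_Jp_Jg_r]^2\le\sum_J[p_Jg_r]^2$. This is (4.1).

The identity $Rg=tg\,R\psi$ gives
$$Y\le2m\sum_{j\ge1,\ r\ge0}j\,\|\psi_jg_r\|_2\sqrt{x_{r+j}}\,.\tag{4.2}$$
Write $N=r+j$. We split the sum into three parts $\Sigma_1,\Sigma_2,\Sigma_3$.

*Terms with $j=1$.* By (4.1) with $i=0$, we have $\|\psi_1g_r\|_2^2\le[\psi_1]^2x_r(r+1)/m$. Hence
$$\Sigma_1\le m^{-1/2}[\psi_1]\sqrt{ZY}.$$

*Terms with $j\ge2$ and $N\le m$.* The function $\zeta\mapsto[A^1_\zeta\psi_j]^2$ is a nonnegative Hermitian form. Its trace is $[\psi_j]^2\le W$, and its eigenvalues are at most $\Delta$. Diagonalize it and use
$$\|\zeta_l\zeta^\gamma\|_2^2=\frac{\gamma_l+1}{|\gamma|+m}\|\zeta^\gamma\|_2^2 .$$
This bounds the right side of (4.1), for $i=1$, by $(W+\Delta r)x_r/m$. Also,
$$\frac{D_{r+1}}{D_N}=\prod_{l=r+2}^N\frac l{l+m-1}\le\frac Nm\,2^{2-j}.$$
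Applying Cauchy–Schwarz in $r$ and then summing over $j$, we obtain
$$\Sigma_2\le\frac Cm\sqrt{(WZ+\Delta Y)Y}.$$

*Terms with $j\ge2$ and $N>m$.* Let $\beta_{r,j}=\sum_{i=1}^jD_N/D_{r+i}$. Summing (4.1) over $1\le i\le j$ and over $j$ gives
$$\sum_j\beta_{r,j}\|\psi_jg_r\|_2^2\le\Delta x_r.\tag{4.3}$$
Put $\kappa=\frac{N+m-1}{N+2}>1$. For $1\le l\le N$ we have $D_l/D_{l-1}\ge\kappa\,\frac{l+2}l$. Keeping only the terms with $i\le\lceil j/2\rceil$, we get
$$\beta_{r,j}\ge\kappa^{\lfloor j/2\rfloor}\sum_{i=1}^{\lceil j/2\rceil}\frac{(N+1)(N+2)}{(r+i+1)(r+i+2)}\ge\frac{Nj\,\kappa^{\lfloor j/2\rfloor}}{2(r+2)}.$$
Since $1-\kappa^{-1}=\frac{m-3}{N+m-1}\ge\frac m{8N}$, it follows that for fixed $N>m$,
$$\sum_{r+j=N}\frac{j^2}{(r+2)\beta_{r,j}}\le\frac2N\sum_{j\ge1}j\kappa^{-\lfloor j/2\rfloor}\le\frac{8}{N(1-\kappa^{-1})^2}\le\frac{512N}{m^2}.$$
Cauchy–Schwarz with the weights $(r+2)\beta_{r,j}$, together with (4.3), gives
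$$\Sigma_3\le\frac Cm\sqrt{\Delta(Y+2Z)\,Y}.$$

Insert the three bounds in (4.2) and use $\Delta\le W$. The result is
$$Y\le C\big(m[\psi_1]^2+W\big)Z+C\Delta Y .$$
If $\delta_0$ is small, the last term can be absorbed, so $Y/Z\le C_1(m[\psi_1]^2+W)$.

Apply this to $\psi(s\,\cdot)$ for $0<s\le1$, which also satisfies the hypothesis. With $Z(s)=\sum x_rs^{2r}$ we obtain
$$\frac s2\,\frac{d}{ds}\log Z(s)\le C_1s^2\big(m[\psi_1]^2+W\big).$$
Since $Z(0)=1$, integration over $0<s<1$ finishes the proof. ∎

**Lemma 4.2.** *There is an absolute constant $\delta_1>0$ with the following property. If $m\ge5$, $\delta\le\delta_1$, and $\psi\in\mathcal D_m$ is $\delta$-diffuse, then*
$$L_m(\psi)\le mM(\psi)+C_1\|\psi\|^2+\log2 .$$
*Moreover $M(\psi)\le2\delta$, and every maximum point $b$ of $\Psi_\psi$ satisfies $\ell(b)\le8\delta$.*

*Proof.* By (3.7), $0\le\Psi_\psi(b)\le2\sqrt{2\delta\ell(b)}-\ell(b)$. This gives the last two assertions.

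Let $\chi=\psi^b$. By (2.3), $\chi$ is normalized, $\|\chi\|\le\|\psi\|$, and $L_m(\psi)=mM(\psi)+L_m(\chi)$. Choose a unit vector $u$ with $b\in\mathbb Cu$. For a unit vector $v\perp u$, let $U=\mathbb Cu\oplus\mathbb Cv$. Applying (2.3) on $U$, and then Lemma 3.1, gives
$$\|\chi|_U\|^2=\|\psi|_U\|^2-M(\psi)\le2\delta,\qquad I_\chi(\mathbb Cu,U)=I_\psi(\mathbb Cu,U)\le\delta.\tag{4.4}$$

For $w\in B_1$, let $\chi^{(w)}$ be the slice of $\chi$ over $wu$, relative to the subspace $\mathbb Cu$. By (4.4) and Lemma 3.1, $\Delta(\chi^{(w)})\le2\delta$.

Since $\chi_1=0$, we can write $\partial_v\chi(wu)=\sum_{i\ge1}\alpha_iw^i$. The monomials $z_1^iz_2$ have norm $1$, so $\sum|\alpha_i|^2\le2\delta$ by (4.4). Hence the linear part of the slice satisfies
$$[\chi^{(w)}_1]^2=(1-|w|^2)\sup_{v}|\partial_v\chi(wu)|^2\le2\delta|w|^2\le2\delta\ell(w).$$
Using $\chi_1=0$ again, Cauchy–Schwarz gives
$$|\chi(wu)|^2\le2\delta\big(\ell(w)-|w|^2\big)\le\delta\,\ell(w)^2 .$$

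Choose $\delta_1$ so that $2\delta_1\le\delta_0$ and $2\sqrt{\delta_1}+2C_1\delta_1\le\frac14$. Apply (3.2) with $V=\mathbb Cu$, and Lemma 4.1 in dimension $m-1$ with $t=m$. We get
$$e^{L_m(\chi)}\le e^{C_1\|\psi\|^2}(m-1)\int_{B_1}(1-|w|^2)^{m-2-m/4}dv_1(w)\le2e^{C_1\|\psi\|^2}.\qquad∎$$

## 5. Volume bounds

For $\varphi\in\mathcal D_k$ put
$$X_k(\varphi)=\int_{B_k}e^{(k+1)\Psi_\varphi}d\lambda_k=\int_{B_k}e^{2(k+1)\operatorname{Re}\varphi}dv_k\ \ge1 .$$

**Lemma 5.1.** *Let $k\ge1$, let $\varphi\in\mathcal D_k$ be normalized, and let $\Lambda\ge\max(3,k+1,\|\varphi\|^2)$. Then:*

(a) $L_k(\varphi)\le\log X_k(\varphi)+C\log\Lambda$;

(b) $\log X_k(\varphi)\le Ck\log\Lambda$;

(c) $\log X_k(\varphi)\le C\Lambda(\log\Lambda)^{2/3}$.

*Proof.* Write $W=\|\varphi\|^2$, $\Psi=\Psi_\varphi$ and $X=X_k(\varphi)$. For integers $t\ge1$, let
$$\|h\|_{(t)}^2=\sum_j[h_j]^2\Big/\binom{j+t-1}{j}.$$
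This is the norm of the Hilbert space with reproducing kernel $(1-\langle z,w\rangle)^{-t}$. For $t=k$ it is the $L^2(\sigma_k)$ norm. For $t>k$,
$$\|h\|^2_{(t)}=\binom{t-1}k\int|h|^2e^{-t\ell}d\lambda_k .$$
Aronszajn's theorem on products of kernels [A] gives $\|h\tilde h\|_{(t+t')}\le\|h\|_{(t)}\|\tilde h\|_{(t')}$.

Let $\omega=(1-|z|^2)|R\varphi|$. We have $\|R\varphi\|^2_{(2)}=\sum\frac{j^2}{j+1}[\varphi_j]^2\le W$. The reproducing property and the product inequality therefore give
$$\omega^2\le W,\qquad\int\omega^{2k+2}d\lambda_k\le\|(R\varphi)^{k+1}\|^2_{(2k+2)}\le W^{k+1}.\tag{5.1}$$

For $j,t\ge1$ we have $\frac{j^2t(t+1)}{(t+j)(t+j+1)}\ge\frac13$. Hence $\|h\|^2_{(t)}\le|h(0)|^2+3\|Rh\|^2_{(t+2)}$. With $A=3(k+1)^4$ this yields
$$\|e^{t\varphi}\|_{(t)}^2\le1+A\int e^{t\Psi}\omega^2d\lambda_k,\qquad t\in\{k,k+1\}.\tag{5.2}$$

For $t=k$, Hölder's inequality and (5.1) give $e^{L_k(\varphi)}\le1+AWX^{k/(k+1)}$. This proves (a).

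For $t=k+1$, the left side of (5.2) is $X$. Let $\Omega=\{\omega^2>1/(2A)\}$. The complement of $\Omega$ contributes at most $X/2$ to the right side. Using this and (5.1), we get
$$X\le2+2A\int_\Omega e^{(k+1)\Psi}\omega^2d\lambda_k,\qquad 2A\int_\Omega\omega^2d\lambda_k\le(2AW)^{k+1}.\tag{5.3}$$
Since $\Psi\le0$ and $2AW\le6\Lambda^5$, this proves (b).

For (c), put $T=\log(6\Lambda^5)$. By (5.3) and (5.1),
$$X\le3+e^T\int_{\{\Psi\ge-T\}}e^{(k+1)\Psi}d\lambda_k .$$
Apply Lemma 3.2 with $\delta=T^{1/3}$. This gives a subspace $V$ of dimension $r\le1+2\Lambda T^{-1/3}$. Write $z=a+\sqrt{1-|a|^2}\,b$ with $a\in B_V$ and $b\in B_{V^\perp}$, where $b=0$ if $r=k$.

If $\Psi(z)\ge-T$, then (3.1), (3.7) and $\Psi(a)\le0$ give $\ell(b)\le T+2\sqrt{2\delta\ell(b)}$. Hence $\ell(b)\le2T+8\delta\le10T$, and so $|\psi_a(b)|\le5T^{2/3}$. Since
$$dv_k(z)=\binom kr(1-|a|^2)^{k-r}dv_r(a)\,dv_{k-r}(b),$$
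we obtain
$$\int_{\{\Psi\ge-T\}}e^{(k+1)\Psi}d\lambda_k\le2^ke^{10(k+1)T^{2/3}}\int_{B_V}e^{(k+1)\Psi}d\lambda_r\le e^{C\Lambda T^{2/3}}X_r(\varphi|_V).$$
By (b), $\log X_r(\varphi|_V)\le CrT\le C\Lambda T^{2/3}$. This proves (c). ∎

## 6. The set of near-maxima

The exact coefficient of $\log d$ comes from the next lemma. Each nearly degenerate real direction of $\Psi_\varphi$ costs about $\frac12$ in $\|\varphi\|^2$, and it gains at most a factor of order $d^{1/2}$ in the Laplace integral.

**Lemma 6.1.** *For $0<\varepsilon\le\frac16$ there is $\rho=\rho(\varepsilon)\in(0,\frac1{16}]$ with the following property. Let $\varphi\in\mathcal D_d$ be normalized, and put $W=\|\varphi\|^2$ and $q=W/(1-3\varepsilon)$. Let $V$ be a subspace of dimension $k\ge1$. For $y>0$, let $E_y$ be the set of $a\in B_V$ such that $\Psi_\varphi(a)\ge-\rho^2$ and*
$$\Psi_\varphi\big(a+\sqrt{1-|a|^2}\,b\big)\ge-y\quad\text{for some }b\in V^\perp\text{ with }|b|\le\rho .$$
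*Then*
$$\lambda_k(E_y)\le C_\varepsilon^{\,k+W}\,y^k\,(1+1/y)^q\,X_k(\varphi|_V).$$

*Proof.* Fix $a_0\in B_V$ with $\Psi_\varphi(a_0)\ge-\rho^2$. Put $\chi=\varphi^{a_0}$ and
$$G=\Psi_\varphi\circ\tau_{a_0}=\Psi_\chi+\Psi_\varphi(a_0)\le0 .$$
By (2.3), $\|\chi\|^2\le W+\rho^2$ and $\Psi_\chi\le1$.

*Step 1: derivative bounds.* We have $\chi(0)=0$, and $\operatorname{Re}\chi\le1$ on $|z|\le\frac12$. The Borel–Carathéodory inequality on complex lines gives $|\chi|\le2$ on $|z|\le\frac14$. By Cauchy's estimates, the real derivatives of $G$ of orders $1$, $2$ and $3$ are bounded on $|z|\le\frac18$, as multilinear forms, by an absolute constant $C_0\ge8$. Set $\rho=\varepsilon/(2C_0)$.

*Step 2: the Hessian.* By Takagi's factorization, there are orthonormal coordinates in which $\chi_2(h)=\frac12\sum s_ih_i^2$ with $s_i\ge0$. Then $\frac12\sum s_i^2=\|\chi_2\|^2\le W+\rho^2$, and
$$D^2G(0)[h,h]=2\sum_i\big((s_i-1)(\operatorname{Re}h_i)^2-(s_i+1)(\operatorname{Im}h_i)^2\big).$$
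Let $p$ be the number of indices with $s_i>1-\varepsilon$. If $p\ge1$, then
$$2W\ge p\big((1-\varepsilon)^2-2\rho^2\big)\ge p(1-3\varepsilon).$$
So $p\le2q$ in all cases. Let $\Pi h\in\mathbb R^p$ consist of the numbers $\operatorname{Re}h_i$ for these indices. By Step 1,
$$D^2G(z)[h,h]\le-\varepsilon|h|^2+2C_0|\Pi h|^2\qquad\text{for }|z|\le2\rho .$$

*Step 3: a local covering.* Let $\Gamma=\{z:|z|\le2\rho,\ G(z)\ge-y\}$. Take $z,z'\in\Gamma$ and put $h=z-z'$. Since $G\le0$,
$$-2y\le G(z)+G(z')-2G\Big(\frac{z+z'}2\Big)\le\frac14\big(-\varepsilon|h|^2+2C_0|\Pi h|^2\big).$$
The unit ball of $\mathbb R^p$ can be covered by at most $(1+2/\sqrt y)^p\le(5(1+1/y))^q$ balls of radius $\sqrt y$. Hence $\Gamma$ is covered by that many sets of diameter at most $C_\varepsilon\sqrt y$. Projecting to $V$, and using $q\le 2W$, gives
$$\lambda_k(P_V\Gamma)\le C_\varepsilon^{\,k+W}y^k(1+1/y)^q.\tag{6.1}$$

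Suppose that $a\in E_y$, with associated vector $b$, and that $a'=\tau_{a_0}(a)$ satisfies $|a'|\le\rho$. By (3.3),
$$\tau_{a_0}\big(a+\sqrt{1-|a|^2}\,b\big)=a'+\sqrt{1-|a'|^2}\,b',\qquad b'\in V^\perp,\quad |b'|=|b| .$$
This point lies in $\Gamma$, so $a'\in P_V\Gamma$. By invariance of $\lambda_k$, the bound (6.1) therefore holds for the part of $E_y$ within pseudohyperbolic distance $\rho$ of $a_0$.

*Step 4: the number of centers.* Choose a maximal $\rho$-separated subset of $\{a\in B_V:\Psi_\varphi(a)\ge-\rho^2\}$ for the pseudohyperbolic metric. The open balls of radius $\rho/2$ about its points are disjoint, and each has $\lambda_k$-measure at least $(\rho/2)^{2k}$. By Step 1, $\Psi_\varphi\ge-1$ on these balls. So there are at most $(2/\rho)^{2k}e^{k+1}X_k(\varphi|_V)$ points. The balls of radius $\rho$ about them cover $E_y$, and Step 3 finishes the proof. ∎

## 7. Proof of Theorem 1

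### Proof of Proposition 2.1

Write $W=\|\varphi\|^2$ and $\Psi=\Psi_\varphi$. By (1.1), $L_d(\varphi)\le dW$, so we may assume $d\ge10$. It suffices to prove, for $0<\varepsilon\le\frac16$, that
$$L_d(\varphi)\le\frac{W\log d}{1-3\varepsilon}+C_\varepsilon W(\log d)^{2/3}.\tag{7.1}$$
Indeed, $C_\varepsilon(\log d)^{2/3}\le\varepsilon\log d+C_\varepsilon'$, and $\varepsilon$ is arbitrary. Take $\rho$ from Lemma 6.1 and put $\delta=\min(\delta_1/4,\rho^2/32)$.

**Case 1: $W\le\delta_0$.** Since $\varphi_1=0$ and $\Delta(\varphi)\le W$, Lemma 4.1 gives $L_d(\varphi)\le C_1W$.

**Case 2: $W\ge\delta d/8$.** Use Lemma 5.1 with $k=d$ and $\Lambda=\max(d+1,W)\le C_\varepsilon W$. If $W\le d^2$, parts (a) and (c) give $L_d(\varphi)\le C_\varepsilon W(\log d)^{2/3}$. If $W>d^2$, parts (a) and (b) give $L_d(\varphi)\le Cd\log W\le CW$.

**Case 3: $\delta_0<W<\delta d/8$.** Let $V$ be given by Lemma 3.2, and put $k=\dim V$ and $m=d-k$. Then $k\le C_\varepsilon W$ and $k+1\le2+d/4\le d/2$. In particular, $m\ge5$ and $d/m\le2$.

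Let $X=X_k(\varphi|_V)$. The number $\Lambda=\max(3,k+1,W)$ is at most $\min(d,C_\varepsilon W)$, so Lemma 5.1(c) gives
$$\log X\le C_\varepsilon W(\log d)^{2/3}.\tag{7.2}$$

For each $a\in B_V$, the function $\frac dm\psi_a$ is $4\delta$-diffuse and has squared norm at most $4W$. By (3.2) and Lemma 4.2,
$$e^{L_d(\varphi)}\le2e^{4C_1W}\,\frac{d^k}{k!}\int_{B_V}e^{H}d\lambda_k,\qquad H(a):=d\Psi(a)+mM\big(\tfrac dm\psi_a\big).\tag{7.3}$$
Lemma 4.2 also shows that $M(\frac dm\psi_a)\le8\delta\le\rho^2/4$, and that this maximum is attained at a point $b$ with $|b|^2\le\ell(b)\le32\delta\le\rho^2$. Put $z_a=a+\sqrt{1-|a|^2}\,b$. Using (3.1), we obtain the two bounds
$$H(a)\le d\big(\Psi(a)+\rho^2/4\big),\qquad H(a)=d\Psi(z_a)+k\ell(b)\le d\Psi(z_a)+k.\tag{7.4}$$

On the set $\{\Psi<-\rho^2\}$, the first bound gives $H\le\frac d2\Psi-\frac{d\rho^2}4\le(k+1)\Psi-\frac{d\rho^2}4$. Hence
$$\frac{d^k}{k!}\int_{\{\Psi<-\rho^2\}}e^Hd\lambda_k\le\frac{d^k}{k!}e^{-d\rho^2/4}X\le(4/\rho^2)^kX .$$

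Now suppose $\Psi(a)\ge-\rho^2$. Let $j\ge1$ be the integer with $j-1\le-d\Psi(z_a)<j$. Then $a\in E_{j/d}$, and the second bound in (7.4) gives $H(a)\le k+1-j$. By Lemma 6.1,
$$\frac{d^k}{k!}\int_{\{\Psi\ge-\rho^2\}}e^Hd\lambda_k\le\frac{d^k}{k!}\sum_{j\ge1}e^{k+1-j}\lambda_k(E_{j/d})\le C_\varepsilon^{\,k+W}(1+d)^qX\sum_{j\ge1}\frac{j^k}{k!}e^{-j}.$$
The last sum is at most $C2^k$, because $j^k/k!\le2^ke^{j/2}$.

Inserting these estimates in (7.3), and using $k\le C_\varepsilon W$, we get
$$L_d(\varphi)\le q\log d+\log X+C_\varepsilon W .$$
Together with (7.2), this proves (7.1). ∎

By (2.4), Proposition 2.1 gives the inequality in Theorem 1. In particular,
$$\limsup_{n\to\infty}\frac d{\log d}(1-c_n)\le1 .$$

### Sharpness

Fix an integer $p\ge2$ and a number $s>1$. For $d>p$ let
$$\varphi(z)=\frac s2\,(z_1^2+\dots+z_p^2),\qquad\|\varphi\|^2=\frac{ps^2}2 .$$
Then $\Psi_\varphi(z)\le s|z|^2+\log(1-|z|^2)$, with equality on $\mathbb R^p$. So the maximum $M=M(\varphi)$ is attained at every point of the sphere
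$$\Sigma=\{z\in\mathbb R^p:|z|^2=1-1/s\}.$$
This sphere has real codimension $p+1$ in $B_p$. The gradient of $\Psi_\varphi$ vanishes on it. Hence, for large $d$, we have $\Psi_\varphi\ge M-C_{p,s}/d$ on the $d^{-1/2}$-neighborhood of $\Sigma$ in $B_p$. By (3.2), there is $c_{p,s}>0$ such that, for large $d$,
$$e^{L_d(\varphi)-dM}=\binom{d-1}p\int_{B_p}e^{d(\Psi_\varphi-M)}d\lambda_p\ge c_{p,s}\,d^{\,p}\,d^{-(p+1)/2}=c_{p,s}\,d^{(p-1)/2}.$$
By (2.2),
$$1-c_n\ge\frac{L_d(\varphi)-dM}{d(\|\varphi\|^2-M)}.$$
Since $M\ge0$, it follows that
$$\liminf_{n\to\infty}\frac d{\log d}(1-c_n)\ge\frac{p-1}{ps^2}.$$
Letting $s\downarrow1$ and $p\to\infty$ completes the proof of Theorem 1. ∎

## 8. Proof of Theorem 2

For normalized $\varphi$, Jensen's inequality and Lemma 5.1(a), (b) give
$$0\le L_d(\varphi)\le Cd\log\big(d+\|\varphi\|^2\big).\tag{8.1}$$
By the dilation argument of §2, this holds for all normalized $\varphi\in\mathcal D_d$. In view of (2.4), it implies (1.3).

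From now on $d\ge2$ is fixed, and implied constants may depend on $d$.

**Step 1: $c_n<\frac{n+1}{n+2}$.** Let
$$\varphi=\frac1d\big(tz_1^2+\beta t^2z_1^4\big),\qquad\beta=\frac3{d(d+5)}.$$
For small $t>0$ we have $2\operatorname{Re}\varphi\le|z|^2\le\ell(z)$, so $\varphi$ is normalized. Expanding $e^{d\varphi}$ in powers of $z_1$ gives
$$e^{L_d(\varphi)}=1+\frac{t^2}{D_2}+\frac{(\beta+\frac12)^2t^4}{D_4}+O(t^6).$$
On the other hand,
$$\frac{d\|\varphi\|^2}{d+1}=\frac{t^2+2\beta^2t^4}{D_2}.$$
Here $D_2=d(d+1)/2$ and $D_2/D_4=12/((d+2)(d+3))$. Therefore
$$\begin{aligned}L_d(\varphi)-\frac{d\|\varphi\|^2}{d+1}&=\frac{t^4}{D_2}\Big(\frac{12(\beta+\frac12)^2}{(d+2)(d+3)}-2\beta^2-\frac1{d(d+1)}\Big)+O(t^6)\\&=\frac{t^4}{D_2}\cdot\frac{2(d-1)}{d(d+1)(d+5)}+O(t^6).\end{aligned}$$
This is positive for small $t$. By (2.5), $1-c_n>\frac1{d+1}$.

**Step 2: attainment.** Let $\varphi^{(i)}$ be a maximizing sequence in (2.5). It is bounded in $\mathcal D_d$ by (8.1).

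We show that it is also bounded away from $0$. Let $\varphi$ be normalized with $0<\|\varphi\|\le1$, and put $u=2d\operatorname{Re}\varphi$. Applying (1.1) to $\pm\varphi/\|\varphi\|$ and to $\pm2\varphi$ shows that $\|u\|_{L^6}=O(\|\varphi\|)$ and $\|e^{|u|}\|_{L^2}=O(1)$. Since $\int u\,d\sigma=0$ and $\varphi_1=0$, Taylor's formula gives
$$L_d(\varphi)\le d^2\sum_{j\ge2}\frac{[\varphi_j]^2}{D_j}+O(\|\varphi\|^3)\le\frac{d\|\varphi\|^2}{d+1}+O(\|\varphi\|^3).$$
By Step 1, no subsequence of $\varphi^{(i)}$ can tend to $0$.

Pass to a subsequence such that $\|\varphi^{(i)}\|^2\to W>0$ and $\varphi^{(i)}\rightharpoonup\varphi$ weakly in $\mathcal D_d$. Weak convergence implies pointwise convergence in the ball, so $\varphi$ is normalized.

The embedding $\mathcal D_d\subset L^2(\sigma)$ is compact because $jD_j\to\infty$. By (1.1), the functions $e^{2d\operatorname{Re}\varphi^{(i)}}$ are bounded in $L^2(\sigma)$. Vitali's theorem therefore gives
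$$L_d(\varphi)=\lim_i L_d(\varphi^{(i)})=(1-c_n)\,dW>0 .$$
Thus $\varphi\ne0$. Since $\|\varphi\|^2\le W$, the function $\varphi$ attains the supremum in (2.5).

**Step 3: $c_n>\frac12$.** By Step 2, there is $F\notin\mathcal M$ with $\mathcal J[F]=c_n\operatorname{dist}^2(F)$. The Chen–Lu inequality (1.2) is strict for this $F$. Hence $c_n>\frac12$. ∎
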